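\documentclass[prl,twocolumn,aps,floatfix]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cin}{c_{\rm in}}
\newcommand{\Fin}{F_{\rm in}}
\newcommand{\ran}{{\rm ran}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A Minimum Principle for Correlated Electron Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Energy minimization under open boundary conditions is an appealing route to the
current through a correlated molecule, but it has no error control and its
validity is disputed. We show that the steady states of a junction are exactly
the stationary many-body states that minimize a one-body inflow functional, built
from two test orbitals per electrode channel. In a finite orbital basis this
principle gives upper and lower bounds on the current, each obtained from the
lowest eigenvalue of a configuration interaction matrix. The bounds hold at any
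bias, temperature, interaction and contact strength, and converge to the best
possible values. For Lorentzian contacts we prove that they meet, within each
symmetry sector, at every nonzero temperature and, for proportional coupling,
at zero temperature and nonzero bias.
\end{abstract}

\maketitle

Currents through single molecules have been measured for three
decades~\cite{RZM97,NiR03}, yet it remains hard to tell how much of a
disagreement with theory comes from the treatment of electron correlation. For a
closed system the Rayleigh-Ritz principle fixes the sign of the error in the
energy, and a growing basis removes that error. A biased junction has had no
such principle. Exact current formulas~\cite{MeW92} contain Green's functions
that must be approximated. Renormalization group solvers~\cite{NRG} can be very
accurate but do not certify their accuracy, and guarantees for compressed
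reservoirs refer to a finite time interval~\cite{Hua26}. The convergent
expansions of Refs.~\cite{JaP02,CMP14} require weak coupling or weak interaction.
Here we bound the exact steady current from both sides by finite many-body
calculations, with no small parameter.

A reservoir controls the electrons that it sends towards the molecule, but not
those that it receives~\cite{Fre90}. Delaney and Greer~\cite{DeG04} brought this
idea to configuration interaction (CI). They fixed the inward half of the Wigner
function at two planes, imposed current continuity, and minimized the energy.
B\^aldea and K\"oppel~\cite{BaK} found that this fails even for independent
electrons, and that constraining electrode occupations instead gives zero
conductance. They concluded that the variational approach is itself defective,
which has been contested~\cite{Comments}. Other variational
formulations~\cite{BoG03,Var} start from a prescribed current or from Hershfield's
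many-body scattering operators~\cite{Her93}, and provide no error bounds.
Semidefinite programs do provide certified bounds, for equilibrium
states~\cite{FFS24} and for Lindblad equations~\cite{Lind}. A pair of biased
Fermi seas is neither in equilibrium nor Markovian.

In our approach the energy and the boundary condition change places. We impose
stationarity as the constraint, and minimize the violation of the inflow
condition. One-body inflow data then suffice, as Ref.~\cite{DeG04} supposed,
provided that stationarity is demanded of many-body operators and not just of
the density.

Set $\hbar=e=1$. The molecule, together with any finite part of the electrodes,
has finitely many spin orbitals $d_j$ and an arbitrary number-conserving
Hamiltonian $H_M$, which contains the Coulomb interaction and the applied field.
The electrodes consist of $M$ noninteracting channels with one-electron space
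$\hh=L^2(\mathbb{R};\mathbb{C}^M)$, on which the energy acts as multiplication by
$\e$. Let $c^\dagger(f)$ create an electron in $f\in\hh$, and let $c^\sharp$
stand for $c$ or $c^\dagger$. With $H_E$ the electrode energy,
\begin{equation}
H=H_M+H_E+H_T,\quad H_T=\sum_j c^\dagger(g_j)d_j+{\rm h.c.}
\end{equation}
The couplings $g_j\in\hh$ are smooth except at finitely many energies. For a
finite band they vanish outside it. If $g_j^L$ is the part of $g_j$ in the left
electrode, the particle current leaving that electrode is
\begin{equation}
J=i\sum_j\left[c^\dagger(g_j^L)d_j-d_j^\dagger c(g_j^L)\right].
\end{equation}
We write $\tau_t(A)=e^{iHt}Ae^{-iHt}$ and $\delta A=i[H,A]$. A state $\omega$ is a
normalized positive functional on the $C^*$-algebra of the fields that vanishes
on odd monomials. States form a weakly compact set. Each has a
Gelfand-Naimark-Segal (GNS) vector $\Omega$, with
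$\omega(A)=\langle\Omega,A\Omega\rangle$~\cite{BrR}.

At zero temperature the reservoirs form the Slater determinant that fills the
range of the projector $P(\e)={\rm diag}\,\theta(\mu_\alpha-\e)$. At nonzero
temperature we give each channel an uncoupled partner, counted in $M$, and on the
pair let $P(\e)$ project onto $(\sqrt{n_\alpha},\sqrt{1-n_\alpha})$, where
$n_\alpha(\e)$ is the Fermi function~\cite{ArW64}. The physical channels are then
thermal and their dynamics is unchanged. In either case we call the determinant
defined by $P$ the {\it reservoir state}.

To identify the incoming electrons, let $f_t=e^{i\e t}f$, which is the wave packet
$f$ moved upstream by a time $t$. Since
$\delta c^\dagger(f)=ic^\dagger(\e f)+i\sum_j\langle g_j,f\rangle d_j^\dagger$,
we have
\begin{equation}
\tau_{-s}c^\dagger(f_s)=c^\dagger(f)
-i\sum_j\int_0^s\! dt\,\langle g_j,f_t\rangle\,\tau_{-t}d_j^\dagger .
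\label{eq:cook}
\end{equation}
If $f$ is smooth and compactly supported away from the singular energies, the
overlaps decay rapidly and the right side converges in norm as $s\to\infty$. Such
$f$ are dense and $\|c(f)\|=\|f\|$, so the limit exists for every $f$. It is the
incoming field $\cin^\dagger(f)$ of scattering theory~\cite{Rue00}. These fields
obey the canonical anticommutation relations and
$\tau_s\cin^\dagger(f)=\cin^\dagger(f_s)$. By Eq.~(\ref{eq:cook}),
\begin{equation}
\|\cin(f_s)-c(f_s)\|\le\eta_f(s)\equiv
\sum_j\int_s^\infty\! dt\,|\langle g_j,f_t\rangle| .
\label{eq:eta}
\end{equation}
This error is a one-electron integral and does not depend on $H_M$.

Now fix a square-integrable envelope $\varphi(\e)$ that is nonzero almost
everywhere. With $e_\alpha$ the unit vectors of $\mathbb{C}^M$, define the
{\it test orbitals}
\begin{equation}
f^+_\alpha=\varphi\,(1-P)e_\alpha,\qquad f^-_\alpha=\varphi\,Pe_\alpha .
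\end{equation}
We take $\varphi$ to be a sum of smooth nonnegative bumps, with rapidly decreasing
heights, that avoid the singular energies of $g_j$ and $P$. Then
$\eta(s)=[\sum_{\alpha,\pm}\eta_{f_\alpha^\pm}(s)^2]^{1/2}$ decays faster than any
power of $s$. The inflow operator
\begin{equation}
F_s=\sum_\alpha\left[c^\dagger(f^+_{\alpha,s})c(f^+_{\alpha,s})
+c(f^-_{\alpha,s})c^\dagger(f^-_{\alpha,s})\right]
\end{equation}
counts electrons in the incoming orbitals that should be empty, and holes in
those that should be full. It takes over the role of the Wigner constraints.

We call a state $\omega_0$ {\it prepared} if $\omega_0(F_s)\to0$ as $s\to\infty$.
Any molecular state combined with the reservoir state is prepared, because
$\omega_0(F_s)=0$. So is any local perturbation of such a product, because
$f_s\to0$ weakly. A {\it steady state} is a limit point, as $t\to\infty$, of the
averages $t^{-1}\int_0^t ds\,\omega_0\circ\tau_s$ of a prepared state. Steady
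states exist by compactness, and they are stationary.

(I) {\it In every stationary state the limit
${\cal F}(\omega)=\lim_{s\to\infty}\omega(F_s)$ exists. Its minimum over
stationary states is zero, and the minimizers are exactly the steady states. In
each of them the incoming fields have all the correlation functions of the
reservoir state, and $\omega(F_s)\le\eta(s)^2$ for every $s$.}

To prove this, let $\Fin$ be $F_0$ with $c$ replaced by $\cin$. In any state,
$\omega(F_s)^{1/2}$ is the norm of the list of vectors $c(f^+_{\alpha,s})\Omega$,
$c^\dagger(f^-_{\alpha,s})\Omega$. Equation~(\ref{eq:eta}) and the triangle
inequality give
\begin{equation}
\left|\omega(F_s)^{1/2}-\omega(\tau_s\Fin)^{1/2}\right|\le\eta(s).
\label{eq:tri}
\end{equation}
For stationary $\omega$ it follows that ${\cal F}(\omega)=\omega(\Fin)\ge0$. For
prepared $\omega_0$ it follows that $\omega_0(\tau_s\Fin)\to0$, so every steady
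state has ${\cal F}=0$, and hence $\omega(F_s)\le\eta(s)^2$. Conversely, a
stationary state with ${\cal F}=0$ is prepared and equals its own time average, so
it is steady.

In such a state, stationarity gives $\cin^\dagger(f^-_{\alpha,t})\Omega=0$ for all
$t$. These translates span $\ran P$. Indeed, if $h\in\ran P$ is orthogonal to all
of them, then each $\varphi h_\alpha$ has zero Fourier transform, so $h=0$.
The same argument applies to $f^+_\alpha$, and therefore
\begin{equation}
\cin^\dagger(Pf)\,\Omega=0=\cin\big((1-P)f\big)\,\Omega,\qquad f\in\hh .
\label{eq:vac}
\end{equation}
Anticommuting these operators to the right evaluates every incoming correlation
function by Wick's theorem. This proves (I).

At zero temperature,
${\cal F}=\sum_\alpha\int d\e\,\varphi^2|\nu_\alpha-\theta(\mu_\alpha-\e)|$, where
$\nu_\alpha(\e)$ is the distribution of the incoming electrons. With the weight
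$|\e-\mu_\alpha|/2\pi$ in place of $\varphi^2$, this is the excess flux of
$E-\mu_\alpha N$ into the junction. The energy that should be minimized is thus
that of the inflow.

To turn (I) into a finite calculation, choose $s$ and a finite-dimensional space
${\cal K}$ of electrode orbitals with $\e{\cal K}\subset\hh$. Let $X$ range over
the even Hermitian polynomials in the $d_j^\sharp$ and the $c^\sharp(f)$,
$f\in{\cal K}$. The operators $J$, $F_s$ and $\delta X$ all act in the Fock space
of finitely many orbitals: the molecular ones, ${\cal K}$, $\e{\cal K}$, $g_j$,
$g_j^L$ and $f^\pm_{\alpha,s}$. Note that $\delta X$ is the exact commutator with
the Hamiltonian of the infinite system. Consider even density matrices $\rho$ on
this Fock space that satisfy
\begin{eqnarray}
\tr\rho\,\delta X&=&0\quad\mbox{for all }X,\label{eq:hyp}\\
\tr\rho\,F_s&\le&\eta(s)^2 .\label{eq:in}
\end{eqnarray}
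Equations~(\ref{eq:hyp}) are hypervirial relations~\cite{Hir60}; current
continuity is the case where $X$ is a density. Let $I_-({\cal K},s)$ and
$I_+({\cal K},s)$ be the least and greatest values of $\tr\rho J$ under these
constraints. Let $E_0$ denote the lowest eigenvalue in the finite Fock space.

(II) {\it Every steady current lies between $I_-({\cal K},s)$ and
$I_+({\cal K},s)$. For every $X$ and every $\lambda\ge0$ it obeys}
\begin{equation}
\pm\,\omega(J)\ \ge\ E_0\big(\pm J+\delta X+\lambda[F_s-\eta(s)^2]\big),
\label{eq:cert}
\end{equation}
{\it and the supremum of the right side is $I_-$ for the upper sign and $-I_+$ for
the lower sign. If the spaces ${\cal K}_k$ increase and their union is an operator
core for $\e$, the bounds tighten with $k$, and}
\begin{equation}
\lim_{s\to\infty}\lim_{k\to\infty}I_+({\cal K}_k,s)
=\max_{\omega\ {\rm steady}}\omega(J),
\label{eq:conv}
\end{equation}
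{\it with the minimum in place of the maximum for $I_-$.}

Hermite functions in each channel are one admissible choice of ${\cal K}_k$. The
use of $X$ as a Lagrange multiplier is the auxiliary function method of classical
dynamics~\cite{TGD18}, and the compactness argument below follows the equilibrium
one of Ref.~\cite{FFS24}.

By (I), the restriction of a steady state to the finite Fock space satisfies
Eqs.~(\ref{eq:hyp}) and (\ref{eq:in}). This gives the bounds, and taking the
expectation of the operator in Eq.~(\ref{eq:cert}) gives that inequality. Next,
\[
I_-=\min_\rho\,\sup_{X,\lambda\ge0}\,
\tr\rho\,\big(J+\delta X+\lambda[F_s-\eta(s)^2]\big),
\]
where $\rho$ is now unconstrained. The expression is affine in $\rho$ and in
$(X,\lambda)$, and $\rho$ ranges over a compact convex set. The minimax theorem
lets us exchange the two operations, and the minimum over $\rho$ is $E_0$.
Replacing $J$ by $-J$ treats $I_+$. Monotonicity holds because a feasible $\rho$
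at level $k+1$ restricts to a feasible one at level $k$.

For Eq.~(\ref{eq:conv}), fix $s$ and extend a maximizing $\rho$ at each level $k$
to a state of the infinite system. A limit point $\omega_s$ of these states has
$\omega_s(J)=\lim_kI_+({\cal K}_k,s)$ and $\omega_s(F_s)\le\eta(s)^2$. It also has
$\omega_s(\delta X)=0$ for the polynomials $X$ of every level. Polynomials in
orbitals from the domain of $\e$ are dense and invariant under the dynamics of
$H_E$, so they are a core for its generator~\cite{BrR}. The orbitals may be
restricted to $\bigcup_k{\cal K}_k$, and $\delta$ differs from that generator by
the bounded commutator with $H_M+H_T$. Hence $\omega_s\circ\delta$ vanishes on a
core, and $\omega_s$ is stationary. Equation~(\ref{eq:tri}) now gives
$\omega_s(\Fin)\le4\eta(s)^2$. Every limit point of $\omega_s$ as $s\to\infty$ is
therefore stationary with ${\cal F}=0$, and is steady by (I). So
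$\limsup_s\omega_s(J)$ cannot exceed the largest steady current, while we have
already shown that no $\omega_s(J)$ is smaller. The argument for $I_-$ is the
same. This proves (II).

The limiting bounds are attained by steady states, so any gap left between them is
a real dependence of the current on the preparation. The finite form of the
minimum principle is to minimize $\tr\rho F_s$ subject to Eq.~(\ref{eq:hyp}). The
minimizer satisfies Eq.~(\ref{eq:in}), because steady states do, so its current
also lies between the bounds. Since $E_0$ is concave, averaging $X$ over a
symmetry of $H$, $J$, $F_s$ and ${\cal K}$ can only improve Eq.~(\ref{eq:cert}).
In a spin-independent problem the eigenvalues can thus be found with spin-adapted
configurations.

For independent electrons, $\cin^\dagger(f)$ creates the scattering state with
incoming wave $f$. If the one-electron spectrum is absolutely continuous, these
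states are complete and Eq.~(\ref{eq:vac}) determines $\omega$. Both bounds then
converge to the Landauer-B\"uttiker current~\cite{AJPP07}, which is the test that
energy minimization was found to fail.

For our correlated prototype we leave $H_M$ arbitrary and take Lorentzian
contacts,
\begin{equation}
H_T=\sum_\alpha b_\alpha^\dagger D_\alpha+{\rm h.c.},\qquad
b_\alpha=c(\ell_\alpha).
\end{equation}
Here $D_\alpha$ is any linear combination of the $d_j$, and
$\ell_\alpha=\sqrt{W_\alpha/\pi}\,[W_\alpha+i(\e-\e_\alpha)]^{-1}$ is a unit vector
in channel $\alpha$. Metal clusters of any finite size can be included in $H_M$.
We treat two cases:

(a) all reservoirs have nonzero temperature;

(b) the temperature is zero, $\mu_L>\mu_R$, and the channels come in left-right
pairs with the same $\ell_\alpha$ and with nonzero, proportional $D_\alpha$.

Case (b) is the proportional coupling of Ref.~\cite{MeW92} and includes the
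Anderson model. There we rotate each pair into one coupled and one uncoupled
channel. In both cases every coupled channel then has an uncoupled partner, $P$
has a $2\times2$ block for each pair, and the occupation $n_\alpha=P_{\alpha\alpha}$
of the coupled channel lies strictly between 0 and 1 on an interval.

A symmetry, such as the mirror plane of benzene-dithiol, can preserve a memory of
the preparation. Let ${\cal Z}$ be the algebra of even molecular operators that
commute with $H_M$ and all $D_\alpha^\sharp$. A {\it sector} is a minimal nonzero
projector $Z\in{\cal Z}$. If ${\cal Z}$ is trivial, as for the Anderson model, the
only sector is $Z=1$. Since $Z$ is conserved, (I) and (II) hold with the same
proofs under the added constraint $\omega(Z)=1$, which adds a multiple of $1-Z$ to
the operator in Eq.~(\ref{eq:cert}).

(III) {\it In cases} (a) {\it and} (b), {\it for every $H_M$ and in every sector,
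the upper and lower bounds converge to the same number. It is the long-time
average current of every prepared state in that sector.}

By (II) it suffices to show that a sector contains only one steady state. We use
two classical results. The first is the Paley-Wiener theorem~\cite{PaW34}: if
$\gamma\in L^2$ is not zero and its Fourier transform vanishes on a half-line, then
\begin{equation}
\int d\e\,\frac{\log|\gamma(\e)|}{1+\e^2}>-\infty .
\label{eq:PW}
\end{equation}
In particular, $\gamma$ cannot vanish on an interval. The second is that a
gauge-invariant quasi-free fermion state generates a factor, that is, a von
Neumann algebra with trivial center~\cite{PoS70}.

{\it First} we describe the geometry, in the manner of Lax and
Phillips~\cite{LaP67}. Write $f(\e)=(2\pi)^{-1/2}\int du\,e^{i\e u}\hat f(u)$. Then
$\hat f_t(u)=\hat f(u-t)$ and
$\hat\ell_\alpha(u)=\sqrt{2W_\alpha}\,e^{(W_\alpha-i\e_\alpha)u}\theta(-u)$. Let
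$\hh_+$ consist of the $f$ with $\hat f$ supported in $u>0$. For these,
Eq.~(\ref{eq:cook}) gives $\cin(f)=c(f)$. Let ${\cal C}$ be the matrix algebra
generated by the $d_j$ and $b_\alpha$, which we call the {\it cluster}. Let
${\cal I}$ be generated by the $c(f)$ with $f\in\hh_+$, let ${\cal N}$ be generated
by ${\cal C}$ and ${\cal I}$, and put ${\cal N}_t=\tau_t{\cal N}$.

Translation by $t\ge0$ preserves $\hh_+$ and maps $\ell_\alpha$ to a multiple of
itself plus an element of $\hh_+$. Since $H_M+H_T\in{\cal C}$, the Dyson series
shows that ${\cal N}_t\subset{\cal N}$ for $t\ge0$. Thus ${\cal N}_t$ decreases with
$t$. If $\hat f$ is supported in $u>-s$ with $s>0$, applying $\tau_s$ to
Eq.~(\ref{eq:cook}) gives $c^\dagger(f)\in{\cal N}_{-s}$. The union of the
${\cal N}_t$ is therefore dense in the whole algebra. Finally,
$\cin^\sharp(f)\in{\cal N}_t$ whenever $\hat f$ is supported in $u>t$.

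{\it Second}, we show that in any steady state of the sector the cluster density
matrix has support exactly $Z$. Let $Q\in{\cal C}$ project onto its kernel. Then
$Q$ is even, and for $x\in{\cal C}$ we have $x\Omega=0$ if and only if $x(1-Q)=0$.
Since $Q$ commutes with $c^\sharp(f)$ when $f$ is orthogonal to all $\ell_\alpha$,
we have $Qc^\sharp(f)\Omega=0$ for these $f$. The bounded map
$f\mapsto Q\cin^\dagger(f)\Omega$ thus vanishes on $\hh_+$, and by
Eq.~(\ref{eq:vac}) it vanishes on $\ran P$.

These two subspaces have a dense sum, which is a Reeh-Schlieder
property~\cite{ReS61}. Indeed, let $h$ be orthogonal to both, so that
$h\in\ran(1-P)$ and $\hat h$ is supported in $u<0$. In case (b), $h$ vanishes for
$\e<\mu_R$. In case (a), $h=\chi\,(\sqrt{1-n_\alpha},-\sqrt{n_\alpha})$ on each
pair, with $\chi\in L^2$, and each square root decays exponentially at one end of
the axis. Either way every component violates Eq.~(\ref{eq:PW}), so $h=0$.
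Exchanging $P$ and $1-P$ treats $\cin(f)$ likewise. Hence
$Q\cin^\sharp(f)\Omega=0$ for all $f$.

Take $\hat f$ in channel $\alpha$, equal to $1/\kappa$ on $[-\kappa,0]$ and zero
elsewhere. By Eq.~(\ref{eq:cook}),
$\|\cin(f)-c(f)\|\le\kappa\sqrt{2W_\alpha}\|D_\alpha\|$. Also
$Qc^\dagger(f)\Omega=\langle\ell_\alpha,f\rangle Qb_\alpha^\dagger\Omega$, and
$\langle\ell_\alpha,f\rangle\to\sqrt{2W_\alpha}$ as $\kappa\to0$. So
$Qb_\alpha^\dagger\Omega=0$, and in the same way $Qb_\alpha\Omega=0$. This means
$Qb_\alpha^\sharp(1-Q)=0$, and taking adjoints shows that $Q$ commutes with every
$b_\alpha^\sharp$. Being even, $Q$ is then a molecular operator.

Stationarity gives $\tau_t(Q)\Omega=0$ for all $t$. Differentiating at $t=0$ yields
$Q(H_M+H_T)\Omega=0$, so $Q$ commutes with $H_M+H_T$. It therefore commutes with
$D_\alpha=[b_\alpha,H_M+H_T]$ and its adjoint, hence with $H_T$ and $H_M$. Thus
$Q\in{\cal Z}$. Since $0\ne1-Q\le Z$ and $Z$ is minimal, $1-Q=Z$.

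{\it Third}, suppose that the sector has two different steady states $\omega$ and
$\omega'$. The Jordan decomposition writes $\omega-\omega'$ uniquely as a positive
multiple of $\omega_1-\omega_2$, where the $\omega_i$ are states and
$\|\omega_1-\omega_2\|=2$. By uniqueness they are even and stationary. Their
supports lie within that of $\omega+\omega'$, so they vanish on the positive
operators $\Fin$ and $1-Z$. They are thus steady states of the sector. The norm of
$\omega_1-\omega_2$ on ${\cal N}_t$ does not depend on $t$, by stationarity, and
tends to 2 as $t\to-\infty$, by density. So it equals 2 for every $t$.

We work in the direct sum of the two GNS representations, with vectors $\Omega_1$
and $\Omega_2$, and denote commutants by a prime. The norm being 2 means that
${\cal N}_t''$ contains a projector that fixes $\Omega_1$ and annihilates
$\Omega_2$. Therefore $\langle\Omega_2,B\Omega_1\rangle=0$ for all $B$ in the
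algebra ${\cal B}$, the norm closure of the increasing union of the ${\cal N}_t'$.
Let $\Pi$ be the fermion parity operator that fixes both $\Omega_i$, and write
$a(f)$ for the field of a partner channel, which equals its incoming field. If
$\hat f$ is supported in $u<t$, then $\Pi a^\sharp(f)\in{\cal N}_t'$. By continuity,
$\Pi a^\sharp(f)\in{\cal B}$ for all $f$. We claim that
\begin{equation}
\langle A_2\Omega_2,\,BA_1\Omega_1\rangle=0
\label{eq:orth}
\end{equation}
for all $B\in{\cal B}$ and all monomials $A_1$, $A_2$ in the incoming fields.

We use induction on the total degree, the case of degree zero having just been
shown. Assume Eq.~(\ref{eq:orth}) up to the total degree of $A_1$ and $A_2$.
Multiplying either monomial on the left by a partner field preserves it, because
$a^\sharp A_i\Omega_i=\pm\Pi a^\sharp A_i\Omega_i$ and $\Pi a^\sharp$ can be
absorbed in $B$. For a coupled channel it suffices, by continuity, to take
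$B\in{\cal N}_t'$. For $f$ in that channel define
\begin{eqnarray*}
G_1(f)&=&\langle A_2\Omega_2,\,B\,\cin^\dagger(f)A_1\Omega_1\rangle,\\
G_2(f)&=&\langle\cin(f)A_2\Omega_2,\,BA_1\Omega_1\rangle .
\end{eqnarray*}
These are bounded and linear in $f$, so $G_i(f)=\langle\gamma_i,f\rangle$ with
$\gamma_i\in L^2$.

If $n_\alpha$ is bounded away from zero on the support of $f$, there is a partner
orbital $f'$ with $(f,f')\in\ran P$. By Eq.~(\ref{eq:vac}), the operator
$\cin^\dagger(f)+a^\dagger(f')$ annihilates $\Omega_1$, so it maps $A_1\Omega_1$ to
a sum of shorter monomials acting on $\Omega_1$. The induction hypothesis and the
partner case give $G_1(f)=0$. Thus $\gamma_1=0$ wherever $n_\alpha>0$. The same
argument with $1-P$ and $\Omega_2$ gives $\gamma_2=0$ wherever $n_\alpha<1$.

On the other hand, if $\hat f$ is supported in $u>t$, then $\cin^\dagger(f)$
commutes with $B$ and $G_1(f)=G_2(f)$. So $\gamma_1-\gamma_2$ has a Fourier
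transform that vanishes on a half-line. It also vanishes on the interval where
$0<n_\alpha<1$, so it is zero by Eq.~(\ref{eq:PW}). At each energy at least one of
the $\gamma_i$ vanishes, and hence both do. We may therefore multiply $A_1$ by
$\cin^\dagger(f)$, or $A_2$ by $\cin(f)$. Exchanging the labels 1 and 2 gives the
two remaining possibilities and completes the induction.

{\it Finally} we reach a contradiction. The algebra ${\cal R}={\cal I}''$ is a
factor. To see this, note that by (I) both $\Omega_i$ define the same
gauge-invariant quasi-free state on ${\cal I}$. A central projector of ${\cal R}$
therefore fixes both vectors or annihilates both. The product of $\Pi$ with any
field orthogonal to $\hh_+$, molecular fields included, lies in ${\cal R}'$. So
the vectors ${\cal R}'{\cal R}\Omega_i$ span the Hilbert space, and the projector
is 1 or 0.

Let $E$ project onto the closed span of ${\cal N}'{\cal R}\Omega_1$. Then
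$E\Omega_1=\Omega_1$, and $E\Omega_2=0$ by Eq.~(\ref{eq:orth}). Moreover $E$
commutes with ${\cal N}'$, ${\cal R}$ and $\Pi$, so it is an even element of
${\cal N}''$. Expand $E=\sum_km_kR_k$, where the $m_k$ are the monomials in the
Majorana operators of the cluster and $R_k\in{\cal R}$ has the parity of $m_k$.
This expansion exists and is unique, because conjugation by $\Pi$ times one of
these Majorana operators reverses the sign of that operator alone and fixes
${\cal R}$. Since $E$ commutes with ${\cal R}$, each even $R_k$ is central and so
is a scalar. Each odd $R_k$ anticommutes with all odd elements of ${\cal R}$,
including $R_k^\dagger$, and so is zero. Thus $E\in{\cal C}$. By the second step,
$E\Omega_2=0$ forces $EZ=0$. But then $\Omega_1=E\Omega_1=EZ\Omega_1=0$, which is
absurd. This proves (III).

In conclusion, correlated transport does obey a minimum principle with one-body
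open boundary conditions, once the quantity minimized is the inflow and the
constraint is stationarity. It yields, to our knowledge, the first convergent
two-sided bounds on the steady current through an interacting molecule between
non-Markovian reservoirs. Under the conditions of (III) it is an algorithm with a
stopping rule: run through the pairs $(k,s)$ until $I_+-I_-$ is below the desired
tolerance. This must happen, and the result is then certified without any
knowledge of the relaxation time. The biased Anderson model with Lorentzian
contacts at zero temperature is covered for every value of the repulsion.

We have proved no rate of convergence and report no numerical results. The Fock
space grows exponentially with the basis, and a certificate requires a lower bound
on $E_0$, which a truncated CI expansion alone does not supply. For interacting
molecules outside cases (a) and (b) the bounds remain valid and converge to the
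extreme steady currents, but we have not shown that they meet.

\end{document}
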